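\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gh}{\widehat{G}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the total 3-closure theorem]{A short proof of the total 3-closure theorem for projective special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite group is called totally $3$-closed when it coincides with its $3$-closure in each of its faithful actions. Gong, Yang, and Zeng decided which simple groups $\PSL_n(q)$ have this property, except when $q=2$ and $n\geq5$. We give a short, computer-free proof of their theorem. The main tool is a factorization of the stabilizer of an orbit of a normal subgroup of the $3$-closure. It applies directly to intransitive actions, and it handles all subgroups of parabolic subgroups without listing them and without exceptions for small primes.
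\end{abstract}

\maketitle

\section{Introduction}

For $G\leq\Sym(\Omega)$ and $k\geq1$, the permutations of $\Omega$ that preserve every $G$-orbit on $\Omega^k$ form a group $G^{(k),\Omega}$, Wielandt's $k$-closure of $G$ \cite{Wielandt}. The action is $k$-closed when this group is $G$ itself. One calls a finite group totally $k$-closed when all of its faithful actions on finite sets are $k$-closed \cite{CP}.

For nonabelian simple groups, the case $k=2$ was settled by Arezoomand, Iranmanesh, Praeger, and Tracey \cite{AIPT}, who found that the only examples are six sporadic groups. Problem~20.2 of the Kourovka Notebook \cite{Kourovka} asks whether a simple group of Lie type can occur for $k=3$. Freedman, Giudici, and Praeger \cite{FGP} bounded the least admissible $k$ for every finite simple group. Gong, Yang, and Zeng then solved the problem by proving the following theorem, of which we give a new proof.

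\begin{theorem}[{\cite[Theorem~1.1]{GYZ}}]\label{main}
Suppose that $G=\PSL_n(q)$ is nonabelian simple.
\begin{enumerate}
\item[\textup{(1)}] For $n=2$, the group $G$ is totally $3$-closed exactly when $q$ is a prime and $q\geq7$.
\item[\textup{(2)}] For $n=3$, the group $G$ is totally $3$-closed exactly when $q=3$ or $q$ is a prime congruent to $2$ modulo $3$.
\item[\textup{(3)}] For $n=4$, the group $G$ is never totally $3$-closed.
\item[\textup{(4)}] For $n\geq5$ and $q>2$, the group $G$ is never totally $3$-closed.
\end{enumerate}
\end{theorem}

\begin{remark}
We assume no result of \cite{GYZ}. Like that paper, we use the subgroup classifications of Dickson and Mitchell and the fundamental theorem of projective geometry. Beyond these we need only Burnside's theorem on groups of prime degree and textbook facts. The groups $\PSL_n(2)$ with $n\geq5$, which the theorem leaves open, are not treated.
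\end{remark}

Let us explain where the proof becomes shorter. In \cite{GYZ}, each coset action is shown to be $3$-closed, and then each union of two coset actions. The parabolic subgroups of $\PSL_3(p)$ require an analysis of cores and complements, followed by a gluing argument over projective bases. The group $\PSL_3(3)$ requires a computer search. The groups $\PSL_2(p)$ with $p=7,11,13,19$ have four separate proofs, which use the automorphism groups of a biplane and of the Perkel graph, among other things.

We enlarge the action instead of decomposing it. If a point stabilizer $H$ lies in a parabolic subgroup, we adjoin the corresponding projective space as a new orbit. The task is then to show that the kernel $N$ of the $3$-closure on this orbit is trivial. The orbits of $N$ are blocks for $G$, so they determine a subgroup $K$ with $H\leq K\leq G$. Proposition~\ref{prop:key} factorizes $K$, and shows in particular that $H$ and $K$ have the same orbits on pairs of projective points. An elementary property of $\PGL_2(p)$ then leads to $K=H$, in dimensions two and three alike. Almost all other stabilizers give a base of size two. The only actions that need individual arguments are those of $\PSL_2(11)$ and $\PSL_2(19)$ on the cosets of $A_5$.

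Several ingredients have earlier sources. Lemma~\ref{lem:saturate} and Proposition~\ref{prop:key} develop the observations in \cite[Section~2]{FGP} that the $k$-closure acts on every block system, and does so faithfully if $k$ of the blocks form a base. Lemma~\ref{lem:count} is the usual counting method for bases, as in \cite{LS}. From \cite{GYZ} we keep the division into parabolic and base-two stabilizers, the use of counting for the exceptional subgroups and torus normalizers, the determinant argument on vectors modulo scalars, and the actions that give the negative results.

Section~\ref{sec:prelim} contains the general lemmas. Sections~\ref{sec:psl2} and~\ref{sec:psl3} prove the positive statements in dimensions two and three. Section~\ref{sec:negative} proves the negative statements and deduces Theorem~\ref{main}.

\section{Definitions and general lemmas}\label{sec:prelim}

Groups and sets are finite, and groups act on the right. We write $G/H$ for the set of right cosets of $H$, and $G_{\alpha,\beta}$ for $G_\alpha\cap G_\beta$. The letter $\Omega$ always denotes a faithful $G$-set.

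\begin{definition}
An element $g\in G$ \emph{matches} $\sigma\in\Sym(\Omega)$ on a tuple if $\alpha^g=\alpha^\sigma$ for each entry $\alpha$. Thus the $3$-closure $\Gh=G^{(3),\Omega}$ is the group of permutations that can be matched on every triple. We call $\Omega$ \emph{saturated} if every subgroup of $G$ containing a point stabilizer is itself a point stabilizer.
\end{definition}

Suppose that $\Omega$ is saturated and that some $G_\alpha$ fixes a point of a transitive $G$-set $X$. Then $\Omega$ has an orbit isomorphic to $X$. We choose one and write $X\subseteq\Omega$.

\begin{lemma}\label{lem:saturate}
If every faithful saturated action of $G$ is $3$-closed, then $G$ is totally $3$-closed.
\end{lemma}

\begin{proof}
Let $\Omega$ be any faithful $G$-set and let $\sigma\in\Gh$. Given $G_\alpha\leq L\leq G$, define $\pi:\alpha^G\to G/L$ by $\pi(\alpha^g)=Lg$. Matching on pairs shows that $\pi(\beta)=\pi(\gamma)$ if and only if $\pi(\beta^\sigma)=\pi(\gamma^\sigma)$. Hence the rule $\pi(\beta)^\sigma=\pi(\beta^\sigma)$ extends $\sigma$ to a permutation of $\Omega\sqcup G/L$. An element matching $\sigma$ on $\beta$ also matches it on $\pi(\beta)$, so the extension lies in the $3$-closure. After adjoining $G/L$ for every such $L$, we reach a saturated set, on which $\sigma$ is induced by an element of $G$.
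\end{proof}

The next two lemmas concern bases of size two. The first is a case of \cite[Theorem~5.12]{Wielandt}.

\begin{lemma}\label{lem:base}
If a point stabilizer $H=G_\alpha$ satisfies $H\cap H^g=1$ for some $g\in G$, then $\Gh=G$.
\end{lemma}

\begin{proof}
Multiply $\sigma\in\Gh$ by an element of $G$ so that it fixes $\alpha$ and $\alpha^g$. For each $\gamma\in\Omega$, only the identity can match $\sigma$ on $(\alpha,\alpha^g,\gamma)$. Hence $\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H\leq G$. For each prime $r$, suppose that $H$ has $n_r$ subgroups of order $r$, and that their normalizers in $G$ have order at most $\nu_r$.
\begin{enumerate}
\item[\textup{(i)}] Each of these subgroups fixes at most $n_r\nu_r/|H|$ points of $G/H$.
\item[\textup{(ii)}] If $\sum_r n_r^2\nu_r<|G|$, then $H\cap H^g=1$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\leq H$ has order $r$, then at most $n_r\nu_r$ elements $g\in G$ satisfy $R\leq H^g$. This gives (i). Summing over all $R$ of prime order gives (ii).
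\end{proof}

We now come to the main tool.

\begin{proposition}\label{prop:key}
Let $N\trianglelefteq\Gh$, and for $\beta\in\Omega$ let $K(\beta)$ be the setwise stabilizer of $\beta^N$ in $G$. Fix $\alpha\in\Omega$, and put $H=G_\alpha$ and $K=K(\alpha)$.
\begin{enumerate}
\item[\textup{(i)}] We have $H\leq K$, $|\alpha^N|=|K:H|$, and $K(\alpha^g)=K^g$ for $g\in G$.
\item[\textup{(ii)}] For all $\beta,\gamma\in\Omega$,
\[K=\bigl(K\cap K(\beta)\cap K(\gamma)\bigr)H.\]
\item[\textup{(iii)}] If $N$ fixes $x,y\in\Omega$, then $K=K_{x,y}H$. Consequently $(x,y)^K=(x,y)^H$, and $|K:H|$ divides $|K_{x,y}|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $G$ permutes the $N$-orbits, $K(\beta)=\{g\in G:\beta^g\in\beta^N\}$. Together with $\alpha^N\subseteq\alpha^G$, this gives (i). For $k\in K$, choose $\sigma\in N$ with $\alpha^\sigma=\alpha^{k^{-1}}$, and let $g$ match $\sigma$ on $(\alpha,\beta,\gamma)$. Then $g\in K\cap K(\beta)\cap K(\gamma)$ and $gk\in H$, which proves (ii). In (iii) we have $K(x)=G_x$ and $K(y)=G_y$, so (ii) applies.
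\end{proof}

We shall always use the proposition in the same way. We find a $G$-invariant subset of $\Omega$ on which $\Gh$ and $G$ induce the same group, and let $N$ be the kernel of $\Gh$ on that subset. Then $\Gh=NG$. By (i), to prove $\Gh=G$ it is enough to show that $K=H$ for every $\alpha$.

\section{The $\PSL_2(p)$ case}\label{sec:psl2}

Here we show that $\PSL_2(p)$ is totally $3$-closed for primes $p\geq11$. The group $\PSL_2(7)\cong\PSL_3(2)$ is covered by Theorem~\ref{thm:psl3}.

\subsection{Stabilizers fixing a projective point}
The following lemma will serve in both dimensions. A related statement is derived from the subgroup classification of $\PGL_2(p)$ in the proof of \cite[Lemma~4.9]{GYZ}.

\begin{lemma}\label{lem:pairs}
Let $p$ be any prime, and suppose that $A\leq B\leq\PGL_2(p)$ have the same orbits on ordered pairs of points of $\PP^1(\FF_p)$. Then $B_{x,y}=1$ for some distinct points $x,y$, or $A\geq\PSL_2(p)$.
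\end{lemma}

\begin{proof}
Assume that no $B_{x,y}$ is trivial. Fix $x$ and view $B_x$ as a group of affine maps of the remaining $p$ points. For distinct $y,z\neq x$, choose nontrivial elements of $B_{x,y}$ and $B_{x,z}$. Their unique affine fixed points differ, so they do not commute, and their commutator is a nontrivial translation. As $p$ is prime, $B_x$ is transitive on the $p$ affine points.

Thus $B$ is $2$-transitive, and so is $A$. For each $x$, the order of $A_x$ is then divisible by $p$, so $A_x$ contains all translations. These translation groups generate $\PSL_2(p)$.
\end{proof}

Burnside's theorem states that a transitive group of prime degree $p$ which is not $2$-transitive is permutation isomorphic to a proper subgroup of $\AGL_1(p)$. See \cite{Muller} for a short proof. Such a group has order at most $p(p-1)/2$.

\begin{proposition}\label{prop:line}
Let $G=\PSL_2(p)$ with $p\geq7$ prime, and let $\Omega$ be saturated. If some point stabilizer fixes a point of $X=\PP^1(\FF_p)$, then $\Gh=G$.
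\end{proposition}

\begin{proof}
We have $X\subseteq\Omega$. Let $L$ be the group induced by $\Gh$ on $X$. Matching on the triples $(\infty,x,y)$ shows that $L_\infty$ has the same orbits on pairs as $G_\infty$. So $L_\infty$ is transitive but not $2$-transitive on $\FF_p$. Burnside's theorem gives $|L_\infty|\leq p(p-1)/2=|G_\infty|$, and hence $L=G$.

Let $N$ be the kernel of $\Gh$ on $X$, and take $H\leq K$ as in Proposition~\ref{prop:key}. By part (iii), Lemma~\ref{lem:pairs} applies to $H\leq K$. Hence some $K_{x,y}$ is trivial, or $H=G$. In either case $K=K_{x,y}H=H$.
\end{proof}

\subsection{The other stabilizers}
Let $G=\PSL_2(p)$ with $p\geq11$ prime. We use the following results of Dickson \cite[II.8.3--8.5 and II.8.27]{Huppert}. A subgroup of prime order $r\neq p$ has normalizer of order $p\pm1$. A proper subgroup fixing no point of $\PP^1(\FF_p)$ lies in a dihedral group of order $p\pm1$, or is isomorphic to $A_4$, $S_4$, or $A_5$. Here $S_4$ requires $p\equiv\pm1\pmod8$, and $A_5$ requires $p\equiv\pm1\pmod{10}$.

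\begin{lemma}\label{lem:psl2-base}
Let $H<G$ fix no point of $\PP^1(\FF_p)$. Then $H\cap H^g=1$ for some $g\in G$, unless $H\cong A_5$ and $p\in\{11,19\}$.
\end{lemma}

\begin{proof}
Since $p\nmid|H|$, we may take $\nu_r=p+1$ in Lemma~\ref{lem:count}. We therefore need $\sum n_r^2<p(p-1)/2$. If $H$ lies in a dihedral group of order $2m\leq p+1$, then $n_2\leq m+1$, and the odd primes contribute less than $m$. Hence
\[\sum n_r^2<\frac{(p+3)^2}{4}+\frac{p+1}{2}=\frac{p(p-1)}2-\frac{(p+1)(p-11)}4,\]
as required. For $A_4$, $S_4$, and $A_5$, the sums are
\[3^2+4^2=25,\qquad 9^2+4^2=97,\qquad 15^2+10^2+6^2=361.\]
Outside the stated exceptions, $p$ is at least $11$, $17$, and $29$ in these three cases, so $p(p-1)/2$ is at least $55$, $136$, and $406$.
\end{proof}

\begin{lemma}\label{lem:a5}
Let $p\in\{11,19\}$, and let $\Omega=G/H$ with $H\cong A_5$. Then $\Gh=G$, and some two-point stabilizer has order at most $6$.
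\end{lemma}

\begin{proof}
Write $H=G_\alpha$. Suppose that $p=11$. Then $|\Omega|=11$, and $G$ is $2$-transitive by Burnside's theorem. Its two-point stabilizers have order $6$, so $H$ acts on the other ten points as $A_5$ acts on the $2$-subsets of a $5$-set. The group $\Gh_\alpha$ preserves the $H$-orbits on pairs. It therefore embeds in the automorphism group $S_5$ of the Petersen graph. If $\Gh\neq G$, then $\Gh_\alpha\cong S_5$ and $|\Gh:G|=2$. By the Frattini argument, a Sylow $11$-subgroup of $G$ has normalizer of order $2\cdot55$ in $\Gh$. This normalizer must be $\AGL_1(11)$, so $\Gh_\alpha$ contains an element of order $10$. But $S_5$ has no such element.

Suppose that $p=19$, so that $|\Omega|=57$. By Lemma~\ref{lem:count}(i) with $\nu_r=20$, elements of $H$ of orders $2$, $3$, and $5$ fix at most $5$, $3$, and $2$ points. Thus no nontrivial element of $G$ fixes more than five points, and
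\[\sum_{\beta\neq\alpha}\bigl(|H_\beta|-1\bigr)\leq15\cdot4+20\cdot2+24\cdot1<3\cdot56.\]
Hence $|H_\beta|\leq3$ for some $\beta$. Since $H$ is simple, some $\gamma\in\beta^H$ satisfies $H_\beta\cap H_\gamma=1$.

It suffices to show that an element $\sigma\in\Gh$ fixing $\alpha,\beta,\gamma$ is trivial. Suppose that $\sigma$ moves $\delta$. Matching on $(\alpha,\beta,\delta)$ and $(\alpha,\gamma,\delta)$ gives $\delta^\sigma=\delta^a=\delta^b$ with $1\neq a\in H_\beta$ and $1\neq b\in H_\gamma$. So $\delta$ is fixed by $ab^{-1}\neq1$. There are at most four such products, each fixing at most four points besides $\alpha$. Therefore $\sigma$ fixes at least $57-16=41$ points. Every ordered pair of distinct fixed points of $\sigma$ is fixed by one of the $60$ elements of $G$ taking $\delta$ to $\delta^\sigma$. This gives $41\cdot40\leq60\cdot5\cdot4$, which is false.
\end{proof}

\begin{theorem}\label{thm:psl2}
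If $p\geq11$ is prime, then $\PSL_2(p)$ is totally $3$-closed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:saturate}, we may take $\Omega$ saturated. By Proposition~\ref{prop:line} and Lemmas~\ref{lem:psl2-base} and~\ref{lem:base}, we may assume that $p\in\{11,19\}$ and that all proper point stabilizers are isomorphic to $A_5$. Choose a nontrivial orbit $X$. By Lemma~\ref{lem:a5}, the group $\Gh$ induces $G$ on $X$. Let $N$ be the kernel, and take $H\leq K$ as in Proposition~\ref{prop:key}, with $H\neq G$. Part (iii) and Lemma~\ref{lem:a5} give $|K:H|\leq6<|G:H|$. So $K$ is proper, and it is a point stabilizer by saturation. Hence $K\cong A_5$ and $K=H$.
\end{proof}

\section{The $\PSL_3(p)$ case}\label{sec:psl3}

In this section $p$ is any prime with $p\not\equiv1\pmod3$, including $2$ and $3$. Put $V=\FF_p^3$ and $G=\SL_3(p)$. Since $3\nmid p-1$, the group $\GL_3(p)$ is the direct product of $G$ and the scalars. We may thus identify $G$ with both $\PSL_3(p)$ and $\PGL_3(p)$. Let $\Pi$ and $\Pi^*$ be the sets of points and lines of the plane $\PP(V)$.

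\subsection{Stabilizers fixing a point or a line}

\begin{proposition}\label{prop:plane}
Let $\Omega$ be saturated. If every proper point stabilizer fixes an element of $\Pi$ or of $\Pi^*$, then $\Gh=G$.
\end{proposition}

\begin{proof}
The set $\Omega$ contains $\Pi$, $\Pi^*$, or both. The group $\Gh$ preserves collinearity on $\Pi$, concurrency on $\Pi^*$, and incidence if both are present. By the fundamental theorem of projective geometry, the collineation group of the plane is $\PGL_3(p)=G$. Hence $\Gh=NG$, where $N$ is the kernel of $\Gh$ on whichever of $\Pi$ and $\Pi^*$ are present.

Take $H=G_\alpha\neq G$ and $K$ as in Proposition~\ref{prop:key}. By duality, we may assume that $H$ fixes $x=\langle e_1\rangle\in\Pi$, so that $\Pi\subseteq\Omega$. By part (iii) of that proposition, $H$ and $K$ have the same orbits on $\Pi\times\Pi$. In particular $K$ fixes $x$, and $H$ and $K$ have the same orbits on ordered pairs of lines through $x$. These lines form the projective line $\PP(V/x)$, so Lemma~\ref{lem:pairs} leaves two cases.

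\smallskip
\emph{Case 1: there are two lines through $x$ such that every element of $K$ fixing both acts trivially on $\PP(V/x)$.}
Choose a basis in which these lines are $\langle e_1,e_2\rangle$ and $\langle e_1,e_3\rangle$. Then $\diag(a,b,c)\in K$ implies $b=c$. Let $t\in G$ permute $e_1,e_2,e_3$ cyclically. An element of $K\cap K^t\cap K^{t^2}$ fixes each $\langle e_i\rangle$, so it is diagonal, and by cyclic symmetry its three entries are equal. The intersection is therefore trivial. Proposition~\ref{prop:key}(ii), with $\beta=\alpha^t$ and $\gamma=\alpha^{t^2}$, gives $K=H$.

\smallskip
\emph{Case 2: the group induced by $H$ on $\PP(V/x)$ contains $\PSL_2(p)$.}
Let $\rho:G_x\to\GL(V/x)$ be the natural map. Its kernel $Q$ has order $p^2$. For each transvection $\tau$ of $V/x$, the group $\rho(H)$ contains some scalar multiple $\lambda\tau$, and hence contains $(\lambda\tau)^{1-p}=\tau$. Thus $\rho(H)\geq\SL(V/x)$, so $\rho(H)$ consists of all elements with determinant in some subgroup $C\leq\FF_p^\times$. Since $g\in G_x$ multiplies $e_1$ by $(\det\rho(g))^{-1}$, the group $HQ$ is the stabilizer of $Ce_1$ in
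\[Y=(V\setminus\{0\})/C.\]
In particular $Y\subseteq\Omega$.

We show that $N$ is trivial on $Y$, using determinants as in \cite[Proposition~4.7]{GYZ}. Let $\sigma\in N$. Matching on $(Cv,\langle v\rangle)$ shows that $\sigma$ multiplies $Cv$ by some $c(v)\in\FF_p^\times/C$. For a basis $u,v,w$, matching on $(Cu,Cv,Cw)$ and taking determinants gives
\[c(u)c(v)c(w)=1.\]
Any two nonzero vectors lie outside a common subspace $\langle v,w\rangle$ of dimension two, so $c$ is constant. Then $c^3=1$, and $c=1$ because $3\nmid p-1$.

Both $N$ and $H$ now fix $Ce_1$, so $K\leq HQ$ by Proposition~\ref{prop:key}(iii). Hence $|K:H|$ divides $p^2$. For a triangle $x,y,z$ in $\Pi$, the same result shows that $|K:H|$ divides $|G_{x,y,z}|=(p-1)^2$. Therefore $K=H$.
\end{proof}

\subsection{The other stabilizers}
For odd $p\not\equiv1\pmod 3$, Mitchell's classification \cite{Mitchell} reads as follows; see also \cite[Tables~8.3 and~8.4]{BHR}. A proper subgroup of $G$ fixing no point and no line lies in a subgroup $M$ of one of four types:
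\begin{enumerate}
\item[\textup{(a)}] the stabilizer of a triangle;
\item[\textup{(b)}] the stabilizer of a nonsingular conic;
\item[\textup{(c)}] the normalizer of a Singer cycle, of order $3s$, where $s=p^2+p+1$;
\item[\textup{(d)}] a copy of $\PSL_2(7)$, in which case $p\geq11$.
\end{enumerate}

\begin{lemma}\label{lem:psl3-base}
Let $p$ be odd. For each such $M$, there is $g\in G$ with $M\cap M^g=1$.
\end{lemma}

\begin{proof}
The group $G=\PGL_3(p)$ is transitive on triangles and on nonsingular conics. For (a) and (b), it is thus enough to exhibit two objects with trivial common stabilizer.

(a) Take the triangles given by $e_1,e_2,e_3$ and by $e_1,\,e_1+e_2,\,e_1+e_2+e_3$. A matrix preserving the first is monomial, so it preserves the number of nonzero coordinates of a vector. If it also preserves the second, it fixes each vertex of the second, and is therefore scalar.

(b) Take the conics with affine equations $y=x^2$ and $y=x^2+x$. They meet in two points. At the origin their tangents are $y=0$ and $y=x$. At the infinite point of the line $x=0$, both are tangent to the line at infinity. A projectivity preserving each conic must fix both points and all three tangents. It is therefore a linear map of the affine plane preserving $x=0$, $y=0$, and $y=x$, so it is multiplication by some $\lambda\neq0$. The image $(\lambda,\lambda)$ of $(1,1)$ lies on $y=x^2$, whence $\lambda=1$.

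For (c) and (d) we use Lemma~\ref{lem:count}. Note that $|G|=sp^3(p-1)(p^2-1)$. If $h\in G$ has minimal polynomial of degree three, then every matrix commuting with $h$ lies in $\FF_p[h]$, and so
\begin{equation}\label{eq:centralizer}
|C_G(h)|\leq\frac{p^3-1}{p-1}=s.
\end{equation}

(c) Identify $V$ with $\FF_{p^3}$. Then $M=S\rtimes\langle\phi\rangle$, where $S$ consists of the multiplications by the $s$ elements of norm one, $\phi$ is the Frobenius map, and $3\nmid s$. A nontrivial subgroup of $S$ contains a nonscalar element and so spans the field $\FF_{p^3}$. Its normalizer therefore normalizes $S$ and equals $M$. Thus $n_r=1$ and $\nu_r=3s$ for the primes $r\mid s$, of which there are fewer than $s$. The subgroups of order $3$ in $M$ are conjugate to $\langle\phi\rangle$, and $\phi$ has minimal polynomial $X^3-1$. Hence $n_3\leq s$, and we may take $\nu_3=2s$ by \eqref{eq:centralizer}. It remains to check that
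\[3s+2s^2<p^3(p-1)(p^2-1).\]
For $p=3$ this reads $377<432$. After division by $p^4$, the left side decreases with $p$ and the right side increases.

(d) Here $(n_2,n_3,n_7)=(21,28,8)$. Since $p\geq11$, a nontrivial element of $M$ is semisimple. Either \eqref{eq:centralizer} applies to it, or it is conjugate to $\diag(a,a,b)$ with $a\neq b$ and has centralizer $\GL_2(p)$. In both cases its centralizer has order at most $|\GL_2(p)|<|G|/p^4$. We may therefore take $\nu_r=6|G|/p^4$, and
\[6(21^2+28^2+8^2)=7734<11^4.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:psl3}
If $p$ is a prime with $p\not\equiv1\pmod3$, then $\PSL_3(p)$ is totally $3$-closed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:saturate} and Proposition~\ref{prop:plane}, we may assume that $\Omega$ is saturated and that some proper point stabilizer $H$ fixes no point and no line. If $p$ is odd, Lemmas~\ref{lem:psl3-base} and~\ref{lem:base} finish the proof.

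Let $p=2$. An $H$-orbit of at most three nonzero vectors would either span a proper subspace or be a basis whose sum is fixed. Hence $H$ is transitive on the seven nonzero vectors, and $7$ divides $|H|$. Now $G\cong\PSL_2(7)$ is generated by any two of its Sylow $7$-subgroups. So $H$ contains exactly one of them, and fixes the corresponding point of $\PP^1(\FF_7)$. Proposition~\ref{prop:line} applies.
\end{proof}

\section{Negative cases and the proof of the main theorem}\label{sec:negative}

The actions in this section come from \cite{GYZ}. We use the following immediate observation. If $G\leq L\leq\Sym(\Omega)$ and $L=L_TG$ for every $T\in\Omega^3$, where $L_T$ is the stabilizer of $T$, then $L\leq\Gh$.

\begin{proposition}\label{prop:negative}
A nonabelian simple group $G=\PSL_n(q)$ fails to be totally $3$-closed in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $n=3$ and $q\equiv1\pmod3$;
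\item[\textup{(ii)}] $n\in\{2,3\}$ and $q$ is not prime;
\item[\textup{(iii)}] $n\geq4$ and $q>2$;
\item[\textup{(iv)}] $(n,q)=(2,5)$ or $(4,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Omega=\PP^2(\FF_q)$. Any three points are fixed by a matrix of arbitrary nonzero determinant. Indeed, if they are independent we scale one of them, and otherwise we scale a basis vector outside their span. Hence $\PGL_3(q)\leq\Gh$ for every $q$. For $q\equiv1\pmod3$, this group is larger than $G$.

(ii) Let $\Omega=\PP^{n-1}(\FF_q)$, let $p$ be the characteristic, and let $\phi$ raise coordinates to the $p$th power. Then $\phi$ is nontrivial and fixes the standard frame, so $\phi\notin G$. Every triple has the form $T=T_0^a$, where $a\in\GL_n(q)$ and $T_0$ is defined over $\FF_p$. If $a'$ is obtained by raising the entries of $a$ to the $p$th power, then $T^\phi=T^{a^{-1}a'}$. For $n=3$, the proof of (i) now gives $T^\phi\in T^G$. For $n=2$, the same holds because $\det(a^{-1}a')=(\det a)^{p-1}$ is a square in $\FF_q$. Thus $\phi\in\Gh$.

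(iii) Put $Z=Z(\SL_n(q))$, $L=\GL_n(q)/Z$, and $\Omega=(\FF_q^n\setminus\{0\})/Z$. A matrix acting trivially on $\Omega$ is scalar and lies in $Z$, so $L$ is faithful. Any three vectors lie in a hyperplane, whose pointwise stabilizer contains matrices of every nonzero determinant. Hence $L\leq\Gh$, while $|L:G|=q-1>1$.

(iv) The group $\PSL_2(5)\cong\PSL_2(4)$ is covered by (ii). Let $\PSL_4(2)\cong A_8$ act on the $2$-subsets of an $8$-set. Any three such subsets miss two letters, so they are fixed by a transposition. Hence $S_8\leq\Gh$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Theorems~\ref{thm:psl2} and~\ref{thm:psl3}, together with $\PSL_2(7)\cong\PSL_3(2)$, give the positive assertions in (1) and (2). Every other group in the statement appears in Proposition~\ref{prop:negative}.
\end{proof}

\section*{Report of AI use}
This paper was written by an AI system. None of its proofs relies on a computer calculation.

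\begin{thebibliography}{99}

\bibitem{AIPT}
M.~Arezoomand, M.~A. Iranmanesh, C.~E. Praeger, and G.~Tracey, \emph{Totally $2$-closed finite groups with trivial Fitting subgroup}, Bull. Math. Sci. \textbf{14} (2024); arXiv:2111.02253.

\bibitem{BHR}
J.~N. Bray, D.~F. Holt, and C.~M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser., vol.~407, Cambridge University Press, 2013.

\bibitem{CP}
D.~Churikov and C.~E. Praeger, \emph{Finite totally $k$-closed groups}, Tr. Inst. Mat. Mekh. \textbf{27} (2021); arXiv:2012.01773.

\bibitem{FGP}
S.~D. Freedman, M.~Giudici, and C.~E. Praeger, \emph{Total closure for permutation actions of finite nonabelian simple groups}, Monatsh. Math. \textbf{203} (2024); arXiv:2206.02347.

\bibitem{GYZ}
T.~Gong, Y.~Yang, and M.~R. Zeng, \emph{Total $3$-closure for projective special linear groups}, preprint (2026), arXiv:2608.17878.

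\bibitem{Huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{LS}
M.~W. Liebeck and A.~Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{Mitchell}
H.~H. Mitchell, \emph{Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. \textbf{12} (1911), 207--242.

\bibitem{Muller}
P.~M\"uller, \emph{Permutation groups of prime degree, a quick proof of Burnside's theorem}, Arch. Math. (Basel) \textbf{85} (2005), 15--17; arXiv:math/0310200.

\bibitem{Wielandt}
H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
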